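\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Onset of Collective Flow through a Single Nanohole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flow conductance of a small hole is derived from the nonlinear Boltzmann equation to first order beyond effusion, for any pressure ratio, including flow into vacuum. A steady flow is shown to exist, and its conductance to leave the Knudsen value in proportion to the mean pressure, with a remainder of almost second order in the inverse Knudsen number. In a thin membrane, collisions raise the conductance for every bounded scattering cross section, and the shape of the hole enters only through its Coulomb energy. For hard spheres the correction is found in closed form, as is the length at which it changes sign in a smooth-walled hole.
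\end{abstract}

\maketitle

A hole between two gas reservoirs is a circuit element. A pressure difference $\Delta P$ drives a mass current $Q=G\,\Delta P$ through it, much as a voltage drives electrons through a point contact. When the mean free path $\lambda$ far exceeds the diameter $D$, molecules cross independently and $G$ does not depend on pressure. Savard, Tremblay-Darveau and Gervais \cite{Savard} followed the conductance of single nanoholes from this effusive regime into viscous flow, with helium escaping into vacuum. They saw $G$ begin to rise near $Kn=\lambda/D\simeq1$, and they described the crossover by a formula with an empirical cut-off and two fitted parameters. Here we derive the {\it onset} of this crossover from the Boltzmann equation, with no adjustable parameter and with a proven error bound.

The first effect of collisions on effusion was studied by Liepmann \cite{Liepmann}, Narasimha \cite{Narasimha}, Willis \cite{Willis}, and Rotenberg and Weitzner \cite{Rotenberg}. Their estimates concern thin circular orifices or slits and particular molecular models, and rest on a formal iteration. The whole crossover has since been computed numerically \cite{Sharipov,Varoutis,Pantazis}, most recently through a surrogate model covering length, shape and wall accommodation \cite{Lee}. For electrons, first-order theory gives a positive correction to the conductance of a wide ballistic contact \cite{Nagaev} and a negative one in a long channel \cite{NagaevChannel}. Rigorous constructions of steady flows in vessels \cite{EGKM,ChenWang} assume boundary data close to a single Maxwellian, which excludes a gas facing a vacuum. To our knowledge, the first-collision law has not been proved, and its sign has not been established for a general gas and a general aperture. Both are done below.

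We measure velocities in units of $v_T=\sqrt{k_BT/m}$ and set $m=k_BT=1$, so that pressure equals density and the Maxwellian is $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. The membrane fills $|z|\le L/2$ and is pierced by a straight bore of cross section $A$. If $L>0$, $A$ is open and convex. If $L=0$, it is any bounded measurable set of positive area. The hole has a fixed shape and is scaled about the origin by a small factor $\eps$. The source ($z<0$) and the drain ($z>0$) are half-balls of unit radius resting on the two faces. Their curved boundaries absorb all arriving molecules and emit the Maxwellians $n_SM$ and $n_DM$. The membrane and the bore re-emit a fraction $\alpha\in(0,1]$ of the molecules diffusely at temperature $T$ and reflect the rest specularly; $\alpha=0$ is also allowed if $L=0$. We write $\Delta n=n_S-n_D$ and $\bar n=(n_S+n_D)/2$. The reservoirs may be any number of mean free paths across, and for a given state of the gas $\eps\propto1/Kn$.

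With the distribution function written as $Mf$, the steady Boltzmann equation is
\begin{equation}
v\cdot\nabla f+\nu[f]f=\Gamma(f,f),
\label{boltz}
\end{equation}
understood in integrated form along trajectories, where
\[
\Gamma(f,g)=\int BM(v_*)f(v')g(v_*')\,d\Omega\,dv_*,\qquad
\nu[f]=\int BM(v_*)f(v_*)\,d\Omega\,dv_* .
\]
Here $B=|v-v_*|\,\sigma(|v-v_*|,\vartheta)$. The differential cross section $\sigma\ge0$ is any bounded measurable function, taken symmetric under $\vartheta\to\pi-\vartheta$ so that $\Gamma$ is symmetric. Hard spheres of diameter $d$ have $\sigma=d^2/4$. The linearized operator is $\cL=\nu[1]-K$, with $Kh=2\Gamma(1,h)-\nu[h]$. In the scalar product $\langle f,g\rangle=\int Mfg\,dv$ it satisfies
\begin{equation}
\langle f,\cL g\rangle=\frac14\int MM_*B\sum_{i,j=1}^4s_is_jf(v_i)g(v_j),
\label{form}
\end{equation}
where $(v_i)=(v,v_*,v',v_*')$ and $(s_i)=(1,1,-1,-1)$.

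Let $\Pi(x,v)$ be the probability that a collisionless molecule found at $(x,v)$ came from the source boundary. Without collisions the solution is $f_0=n_D+\Delta n\,\Pi$, and the conductance is the Knudsen--Clausing value $G_0\propto\eps^2$. For $L=0$ this is $|A|\sqrt{m/2\pi k_BT}$ in ordinary units. Put $\phi=\Pi-1_{z<0}$ and $\check\phi(x,v)=\phi(x,-v)$. These functions do not depend on the radius of the reservoirs. Our results are the following.

{\it i) Fix $N>0$ and $1<q<2$. For all small enough $\eps$ and all $n_S\ne n_D$ in $[0,N]$, Eq.~(\ref{boltz}) has a non-negative solution whose conductance is}
\begin{equation}
G=G_0+\bar n\,G_1+O(\bar n\,\eps^{2+q}),\qquad
G_1=\int\langle\check\phi,\cL\phi\rangle\,dx\ \propto\ \eps^3 .
\label{main}
\end{equation}
{\it The integral runs over the bore and two infinite half-spaces. The threshold on $\eps$ and the error constant depend only on $N$, $q$, $\sigma$, $\alpha$ and the shape of the hole.}

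{\it ii) For $L=0$ and any $\alpha$,}
\begin{equation}
\frac{G}{G_0}=1+\frac{\bar n\gamma\ell}{4\sqrt{2\pi}}+O(\bar n\,\eps^{q}),\qquad
\ell=\frac1{|A|}\int_A\!\int_A\frac{dy\,dy'}{|y-y'|}.
\label{thin}
\end{equation}
{\it The rate coefficient $\gamma$, given by Eq.~(\ref{gamma}), depends only on the gas. It is strictly positive unless $\sigma$ vanishes almost everywhere.}

{\it iii) For hard spheres, $\gamma=4\sqrt\pi\,d^2c$ with}
\begin{equation}
c=\frac{\ln(1+\sqrt2)}{2\sqrt2}+\frac12\chi_2(\sqrt2-1)+\sqrt2\,\chi_2\Big(\frac1{\sqrt2}\Big)-\frac54=0.34222\ldots,
\label{c}
\end{equation}
{\it where $\chi_2(y)=\sum_{k\ge0}y^{2k+1}/(2k+1)^2$. For a bore of any length, with $\bar\lambda^{-1}=\sqrt2\pi d^2\bar n$,}
\begin{equation}
\lim_{\alpha\to0}\frac{\bar nG_1}{G_0}=\frac1{\bar\lambda}\left[\frac{c\,\ell}{2\pi}-\Big(1-\frac1{\sqrt2}\Big)L\right].
\label{bore}
\end{equation}

A disc of radius $R$ has $\ell=16R/3$. For hard spheres flowing into vacuum through a thin circular hole, with $Kn$ evaluated in the source, Eq.~(\ref{thin}) becomes
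\begin{equation}
\frac G{G_0}=1+\frac{2c}{3\pi}\frac1{Kn}+O(Kn^{-q}),\qquad \frac{2c}{3\pi}=0.07262\ldots
\label{disc}
\end{equation}
The correction is $0.145\,R/\lambda$. Numerical estimates of this size go back to Refs.~\cite{Willis,Rotenberg}; the closed form and the error bound are new. The length that governs the onset is $\ell$. By the Riesz rearrangement inequality \cite{LiebLoss}, $\ell\le\frac{16}3\sqrt{|A|/\pi}$, so among thin holes of equal area the disc leaves effusion first. Since $A$ need not be connected, $\ell$ also shows that holes lying within a mean free path of one another enhance each other's flow, by an amount inversely proportional to their distance. In a smooth circular bore, Eq.~(\ref{bore}) changes sign at $L=0.992\,R$, and longer holes initially {\it lose} conductance as the pressure rises. Finally, Eq.~(\ref{main}) constrains interpolation formulas. A cut-off of the form $\arctan(4Kn^{0.4})$, used in current models \cite{Lee}, produces a $Kn^{-0.4}$ term that the true conductance does not have.

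The difficulty in proving {\it i)} is that the gas is far from equilibrium near the hole, however small the hole is. The disturbance is nevertheless confined to a narrow cone of velocities, and we measure it in a norm that registers this. Below, $\lesssim$ hides constants independent of $\eps$, $n_S$ and $n_D$. Set
\[
\jv=1+|v|,\qquad w_k=(1+|v|^{-k})e^{|v|^2/8},\qquad W=\jv w_{1/2},\qquad p=2/q .
\]
At each $x$, let $\|f\|_*=\sup_v|f|/w_{3/2}$, and let $[g]$ be the $L^p(S^2)$ norm of the function $\omega\mapsto\sup_{s>0}|g(s\omega)|/w_{5/2}(s\omega)$. We first show that
\begin{equation}
|\Gamma(f,g)|\lesssim\|f\|_*[g]\,W,\qquad|\nu[g]|\lesssim[g]\jv,\qquad|Kg|\lesssim[g]\,W .
\label{coll}
\end{equation}
The second bound is immediate, and the third follows from the other two. For the first, we dominate $\sigma$ by a constant and use Carleman's representation \cite{Villani}. It gives $M\Gamma(f,g)$ as a multiple of $\int dv'\,(Mg)(v')|v'-v|^{-1}\int_EMf$, where $E$ is the plane through $v$ normal to $e=(v'-v)/|v'-v|$. Since $\int_EMw_{3/2}\lesssim e^{-3(v\cdot e)^2/8}$ and $(v\cdot e)^2-(v'\cdot e)^2=|v|^2-|v'|^2$,
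\[
|\Gamma(f,g)|\lesssim\|f\|_*\,e^{|v|^2/8}\int|g(v')|\,e^{-|v'|^2/8}\,\frac{e^{-3(v'\cdot e)^2/8}}{|v'-v|}\,dv' .
\]
Put $v'=s\omega$, and let $\theta$ be the angle between $\omega$ and $v$. By H\"older's inequality it is enough to prove
\[
\int_0^\infty(s^2+s^{-1/2})\frac{e^{-3(v'\cdot e)^2/8}}{|v'-v|}\,ds\lesssim\jv(1+|v|^{-1/2})\ln\frac{2\pi}\theta .
\]
With $v_\parallel=|v|\cos\theta$, $v_\perp=|v|\sin\theta$ and $t=s-v_\parallel$, we have $|v'\cdot e|=s|t|/|v'-v|$ and
\[
|v'-v|=(t^2+v_\perp^2)^{1/2}\gtrsim\big|s-|v|\big|+|v|\theta .
\]
The $s^{-1/2}$ term therefore contributes $\lesssim|v|^{-1/2}\ln(2\pi/\theta)$. So does the $s^2$ term on $|t|\ge v_\perp$, where $|v'\cdot e|\ge s/\sqrt2$. What remains is at most $v_\perp^{-1}\int s^2\exp(-3s^2t^2/16v_\perp^2)\,ds$. The range $v_\parallel/2\le s\le2v_\parallel$ gives $\lesssim|v_\parallel|$. Elsewhere $|t|\ge s/2$, which gives $\lesssim v_\perp^{1/2}$. This proves Eq.~(\ref{coll}). The same computation with $f=1$ gives Grad's bound: $\Gamma(1,\cdot)$ and $K$ have kernels of size
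\begin{equation}
|k(v,v')|\lesssim e^{(|v|^2-|v'|^2)/8}\,\frac{e^{-c_0|v-v'|^2}}{|v-v'|},\qquad c_0>0 .
\label{grad}
\end{equation}

We turn next to free flight. For a damping rate $\kappa(x,v)\ge0$, let $T_\kappa S$ solve $v\cdot\nabla u+\kappa u=S$ with the wall law and with no emission from the curved boundaries. Explicitly, $T_\kappa S$ is the expectation of $\int S\exp(-\int\kappa)\,dt$ along the backward trajectory with its random wall reflections. Hence
\begin{equation}
|T_\kappa S|\le T_0|S|,\qquad T_\kappa\kappa\le1,\qquad T_\kappa-T_{\kappa'}=-T_\kappa(\kappa-\kappa')T_{\kappa'} .
\label{res}
\end{equation}
Let $\rho=\eps+|x|$ and $\beta=(\eps/\rho)^q$. Let $\cC$ be the set of $(x,v)$ for which $x$ is in the bore or the straight backward ray reaches the hole. Its solid angle at $x$ is $\lesssim(\eps/\rho)^2$, so $[1_\cC w_{5/2}]\lesssim\beta$. A backward trajectory starting outside $\cC$ is reflected at most once, on a flat face, and never enters $\cC$. In particular $|\phi|\le1_\cC$.

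Let $b(x,v)$ be $\eps$ plus the distance from the origin to the backward half-line. For $k=1/2$ and $k=3/2$,
\begin{equation}
T_0(\beta\jv w_k)\lesssim\eps\,(\eps/b)^{q-1}w_{k+1},\qquad[T_0(\beta\jv w_k)]\lesssim\rho\beta .
\label{trans}
\end{equation}
Indeed, $\int\rho^{-q}ds\lesssim b^{1-q}$ along the half-line because $q>1$, and the time of flight supplies the factor $1/|v|$. If $\theta$ is the angle between $v$ and $x$, then $b\gtrsim\eps+|x|\theta$. As $p(q-1)<2$, the $L^p(S^2)$ norm of $b^{1-q}$ is $\lesssim\rho^{1-q}$. A specular leg is treated by taking its mirror image. A diffuse leg from a wall point $x_w$ contributes the angular average just computed, and $\rho(x_w)\ge b$.

It remains to treat $\cC$, where $b\lesssim\eps$. Each flight in the bore has length $\lesssim\eps$. On average $1/\alpha$ flights separate two diffuse emissions. By convexity, each such emission leads straight out of the bore with a probability bounded below. The mean path in the bore is thus $\lesssim\eps$, and the last leg adds $\lesssim\eps\,w_{k+1}$. This proves Eq.~(\ref{trans}). The same reasoning, with $q<2$ in the first case, gives
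\begin{equation}
T_0(\rho^{1-q}\jv w_k)\lesssim w_{k+1},\qquad T_0(1_\cC\jv)\lesssim\rho\,1_\cC w_1 .
\label{trans2}
\end{equation}

The reservoirs are not collisionless, so their linear response has to be inverted. Let $n(x)$ be $n_S$ for $z<0$ and $n_D$ for $z>0$. Put $\kappa_0=n\nu[1]$ and $\cK=nKT_{\kappa_0}$. We claim that $1-\cK$ has a uniformly bounded inverse in the norm $\|S\|=\sup|S|/(\beta W)$.

Consider first the operators $T^c$ and $\cK^c=nKT^c$ of one reservoir with the hole closed, acting on the space with norm $\sup|S|/W$. We follow the double iteration of Vidav and Guo \cite{Vidav,Guo}. By Eq.~(\ref{grad}), $K$ is a norm limit, from weight $w_{3/2}$ to weight $W$, of operators $K_j$ with bounded kernels supported in $|v|\le j$, $1/j\le|v'|\le j$. In $K_jT^cK_j$, discarding the first time interval $\eta$ of each of the two possible legs changes the operator by $O(\eta)$. In the remainder we change variables from the velocity of the leg to the position of the earlier collision, with Jacobian $t^{-3}$ and $t\ge\eta$. The remainder is then bounded from $L^2$ of a bounded set into the weighted $L^\infty$ space, so it is weakly compact. Hence $(\cK^c)^2$ is weakly compact. On $L^\infty$ a product of two weakly compact operators is compact \cite{DS}, so $(\cK^c)^4$ is compact and the Fredholm alternative applies.

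Suppose $S=\cK^cS$. Then $g=T^cS$ solves $v\cdot\nabla g+n\cL g=0$ with zero inflow, and $|g|\lesssim w_1$ by Eq.~(\ref{grad}). Multiply by $Mg$ and integrate. The boundary terms are non-negative, on the face by Jensen's inequality, and so is $\langle g,\cL g\rangle$. Thus $n\cL g=0$, so $g$ streams freely and vanishes, and $S=0$. By Eqs.~(\ref{coll}) and (\ref{res}), $\cK^c$ is norm-continuous in $n$. The inverse of $1-\cK^c$ is therefore bounded uniformly on $0\le n\le N$.

By Eqs.~(\ref{coll}), (\ref{trans}) and (\ref{trans2}), $\cK^c$ maps the weight $\beta W$ to $\rho\beta W$, and the latter to $\eps^qW\lesssim\beta W$. The identity
\[
(1-\cK^c)^{-1}=1+\cK^c+(1-\cK^c)^{-1}(\cK^c)^2
\]
then bounds the inverse in the norm $\|\cdot\|$. Now open the hole, setting $T^c=0$ in the bore. The function $(T_{\kappa_0}-T^c)S$ vanishes outside $\cC$ and is $\lesssim\eps\|S\|w_{3/2}$. Hence $\|\cK-\cK^c\|\lesssim\eps$, and the claim follows.

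We can now construct the flow. Write $f=n+h$ and $h_0=\Delta n\,\phi$. Slow molecules in a vacuum are not damped by any background, so we keep the full collision rate inside the transport operator. The unknowns are a source $S$ and a rate $\mu$, the latter with norm $\|\mu\|=\sup|\mu|/(\beta\jv)$. They determine
\[
\kappa=\max(\kappa_0+\mu,0),\qquad h=h_0+T_\kappa(S-\kappa h_0),
\]
and we require $S=nKh+\Gamma(h,h)$ and $\mu=\nu[h]$. Equivalently, $(S,\mu)$ is a fixed point of
\begin{equation}
S\mapsto(1-\cK)^{-1}\{nK(h-T_{\kappa_0}S)+\Gamma(h,h)\},\qquad\mu\mapsto\nu[h].
\label{map}
\end{equation}
Equations (\ref{res}) and (\ref{trans}) give
\begin{equation}
|h|\lesssim|\Delta n|1_\cC+\eps\|S\|w_{3/2},\qquad[h]\lesssim(|\Delta n|+\|S\|)\beta .
\label{hb}
\end{equation}
Take two pairs in a bounded set, with differences $\delta S=S_1-S_2$ and $\delta\mu=\mu_1-\mu_2$. By Eq.~(\ref{res}),
\[
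h_1-h_2=T_{\kappa_0}\delta S+\mathcal E,\qquad
\mathcal E=-T_{\kappa_1}\{(\kappa_1-\kappa_0)T_{\kappa_0}\delta S+(\kappa_1-\kappa_2)h_2\}.
\]
The expression in braces is $\lesssim(\|\delta S\|+\|\delta\mu\|)\,\beta\jv(1_\cC+\eps w_{3/2})$. Equation (\ref{trans}), together with the fact that $T_0$ preserves support in $\cC$, gives $[\mathcal E]\lesssim\eps\beta(\|\delta S\|+\|\delta\mu\|)$. We also have
\[
\Gamma(h_1,h_1)-\Gamma(h_2,h_2)=\Gamma(T_{\kappa_0}\delta S,h_1+h_2)+\Gamma(h_1+h_2,\mathcal E),
\]
with $\|T_{\kappa_0}\delta S\|_*\lesssim\eps\|\delta S\|$. By Eq.~(\ref{coll}), the images of $S$ under the map differ by $O(\eps)(\|\delta S\|+\|\delta\mu\|)$. The images of $\mu$ differ by that amount plus $C\|\delta S\|$, where $C$ does not depend on the bounded set. The image of $(0,0)$ is $O(|\Delta n|)$. For suitable $C_1$, $C_2$ and small $\eps$, the map therefore preserves the set $\|S\|\le C_1|\Delta n|$, $\|\mu\|\le C_2|\Delta n|$. It is a contraction there in the norm $\|S\|+\sqrt\eps\|\mu\|$, and so has exactly one fixed point in that set.

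The resulting $f$ is non-negative. It satisfies $v\cdot\nabla f+\kappa f=\Gamma(f,f)+n(\kappa-\nu[f])$, where the last term and the inflow are non-negative. Its negative part $f_-$ thus obeys
\[
f_-\le2T_0\{n\Gamma(1,f_-)+\Gamma(f_-,|h|)\}.
\]
Let $Z=\sup_x\|f_-\|_*$. The second term in braces is $\lesssim Z\beta W$. Where $n\le\sqrt\eps$, the first is $\lesssim\sqrt\eps ZW$. Where $n>\sqrt\eps$, Eq.~(\ref{hb}) confines $f_-$ to $\cC$ and to the very slow or very fast velocities with $w_{3/2}\gtrsim\eps^{-1/2}$. These contribute $\lesssim Z\beta W$ and $o(1)ZW$, by Eqs.~(\ref{coll}) and (\ref{grad}) respectively. Applying $T_0$ gives $Z\le o(1)Z$, so $Z=0$. Then $\kappa=\nu[f]$, and $f$ solves Eq.~(\ref{boltz}).

To extract the current, write $f=f_0+T_0\cQ(h)$, where $\cQ(h)=-n\cL h+\Gamma(h,h)-\nu[h]h$ is the collision term. By reciprocity of the wall law, a free molecule created at $(x,v)$ is absorbed at the drain boundary with probability $1-\Pi(x,-v)$. Collisions conserve mass, so any function of $x$ may be subtracted from this probability. This gives the exact identity
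\begin{equation}
Q=G_0\Delta n-\int\langle\check\phi,\cQ(h)\rangle\,dx .
\label{exact}
\end{equation}
Let $u=h-h_0=T_\kappa(S-\kappa h_0)$. Equations (\ref{trans}) and (\ref{trans2}) give $[u]\lesssim|\Delta n|\rho\beta$. They also give $|u|\lesssim|\Delta n|\rho\beta w_{3/2}$ on the support of $\check\phi$. Indeed, there $x$ is either in the bore, or $v$ points at the hole, in which case $(x,v)\notin\cC$ and $b\gtrsim\rho$. On that support,
\[
\cQ(h)-\cQ(h_0)=nKu+\Gamma(h+h_0,u)-\nu[u]h_0-\kappa u
\]
is consequently $O(\bar n|\Delta n|\rho\beta\jv w_{3/2})$. Replacing $h$ by $h_0$ in Eq.~(\ref{exact}) costs
\[
\lesssim\bar n|\Delta n|\int(\eps/\rho)^2\rho\beta\,dx\lesssim\bar n|\Delta n|\,\eps^{2+q}.
\]
With $\psi=\Pi-\frac12$ we have $f_0=\bar n+\Delta n\,\psi$, so
\[
\cQ(h_0)=-\bar n\,\Delta n\,\cL\phi+(\Delta n)^2\{\Gamma(\psi,\psi)-\nu[\psi]\psi\}.
\]
Both $\psi$ and $\check\phi$ are odd under reflection in the plane $z=0$. The term in braces is even and drops out, which is why only the mean pressure appears. Outside the bore $\check\phi\phi=0$, so $|\langle\check\phi,\cL\phi\rangle|=|\langle\check\phi,K\phi\rangle|\lesssim(\eps/\rho)^{2+q}$. Extending the integral to infinite half-spaces changes it by $O(\eps^{2+q})$, because $q>1$. This completes the proof of {\it i)}.

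For a thin membrane $\phi=\pm1_\cC$, whatever the wall law, and the two sides contribute equally to $G_1$. By Eq.~(\ref{form}) we need the volume of the set of points with $z>0$ at which $v_i$ heads into the hole while $v_j$ comes out of it. This volume vanishes unless $v_{iz}<0<v_{jz}$. It then equals $\int_0^\infty|A\cap(A+zY)|\,dz$, where $Y=v_j/v_{jz}-v_i/v_{iz}$ lies in the plane of the hole. The collision measure is invariant under rotations, so we may average over them. Rotations about the $z$ axis give $|A|\ell/(2\pi|Y|)$. We then average over the direction $\hat z$, using $|Y|=|\hat z\times(v_i\times v_j)|/|v_{iz}v_{jz}|$ and polar coordinates about $v_i\times v_j$. If $\theta_{ij}$ is the angle between the two velocities, the average of $1_{v_{iz}<0<v_{jz}}/|Y|$ is
\[
\frac1{8\sin\theta_{ij}}\int_0^{\theta_{ij}}\sin\varphi\,\sin(\theta_{ij}-\varphi)\,d\varphi=\frac{\Psi(\theta_{ij})}{16},\qquad\Psi(\theta)=1-\theta\cot\theta .
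\]
The same angular weight is known from point-contact spectroscopy of metals \cite{Jansen}. We obtain
\begin{equation}
G_1=\frac{\gamma|A|\ell}{8\pi},\qquad\gamma=\frac18\int MM_*B\sum_{i,j}s_is_j\Psi(\theta_{ij}),
\label{geo}
\end{equation}
which is Eq.~(\ref{thin}), since $G_0=|A|/\sqrt{2\pi}$.

A single collision can help or hinder the flow, and the sum in Eq.~(\ref{geo}) has no fixed sign. Positivity appears only after averaging over the center-of-mass velocity $V$, whose density is $\pi^{-3/2}e^{-|V|^2}$. The four velocities have the form $V+{\bf a}_i$ with $|{\bf a}_i|=a=|v-v_*|/2$. For a given pair, let ${\bf e}=({\bf a}_i-{\bf a}_j)/2$, $\xi=|{\bf e}|^2/a^2$ and $U=V+({\bf a}_i+{\bf a}_j)/2+\tau{\bf e}$. The elementary identity $\theta_{ij}\cot\theta_{ij}=v_i\cdot v_j\int_0^1|tv_i+(1-t)v_j|^{-2}dt$ gives
\[
\Psi(\theta_{ij})=\frac12\int_{-1}^1\frac{2\tau\,U\cdot{\bf e}+(1-\tau^2)|{\bf e}|^2}{|U|^2}\,d\tau .
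\]
Write $|U|^{-2}=\int_0^\infty e^{-s|U|^2}ds$. The mean $\bar U$ satisfies $\bar U\cdot{\bf e}=\tau a^2\xi$ and $|\bar U|^2=a^2r^2$, where $r^2=1-(1-\tau^2)\xi$. The Gaussian average of $e^{-s|U|^2}$ is $(1+s)^{-3/2}e^{-s|\bar U|^2/(1+s)}$, and an extra factor $U$ multiplies it by $\bar U/(1+s)$. With $u^2=1/(1+s)$, the average of $\Psi(\theta_{ij})$ becomes
\begin{equation}
H(a,\xi)=2a^2\xi\int_0^1\!d\tau\!\int_0^1\!du\,(1-\tau^2+2\tau^2u^2)\,e^{-a^2(1-u^2)[1-(1-\tau^2)\xi]} .
\label{H}
\end{equation}
The six pairs in a collision have $\xi=1$, $\sin^2(\vartheta/2)$ and $\cos^2(\vartheta/2)$, each twice. Therefore
\begin{equation}
\gamma=\frac4{\sqrt\pi}\int_0^\infty\!da\,a^3e^{-a^2}\!\int\!d\Omega\,\sigma(2a,\vartheta)
\Big\{H(a,1)-H\big(a,\sin^2\tfrac\vartheta2\big)-H\big(a,\cos^2\tfrac\vartheta2\big)\Big\}.
\label{gamma}
\end{equation}
Expanding the exponential in Eq.~(\ref{H}) shows that $H=\sum_{k\ge1}H_k(a)\xi^k$ with {\it every} $H_k>0$. The term in braces is then
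\[
\sum_{k\ge2}H_k(a)\Big(1-\sin^{2k}\tfrac\vartheta2-\cos^{2k}\tfrac\vartheta2\Big)\ \ge\ \frac{\sin^2\vartheta}2\sum_{k\ge2}H_k(a).
\]
Collisions at each relative speed and each angle $0<\vartheta<\pi$ thus raise the conductance, which proves {\it ii)}.

For hard spheres $\xi$ is uniformly distributed, so $c=\bar H(1)-2\int_0^1\bar H\,d\xi$ with $\bar H(\xi)=\int_0^\infty a^3e^{-a^2}H\,da$. Introduce
\[
I(r)=\int_0^1\frac{du}{[1+r^2(1-u^2)]^2}=\frac1{2(1+r^2)}\Big(1+\frac{\arsinh r}{r\sqrt{1+r^2}}\Big).
\]
The integrals of $u^2$ and of $1-u^2$ against $[1+r^2(1-u^2)]^{-3}$ are $(1-I)/4r^2$ and $-I'/4r$. Hence
\[
\bar H(\xi)=\xi\int_0^1\Big\{\frac{(1+\tau^2)(1-I)}{2r^2}-\frac{(1-\tau^2)I'}{2r}\Big\}d\tau .
\]
At $\xi=1$ we have $r=\tau$. In $\int\bar H\,d\xi$ we trade $\xi$ for $r$ and integrate first over $0<\tau<r$. One integration by parts in each case gives
\[
\bar H(1)=\int_0^1\frac{(1+r^2)(1-I)}{r^2}\,dr,\qquad\int_0^1\bar H\,d\xi=1-\int_0^12rI\artanh r\,dr .
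\]
Set $r=\sinh t$ and $\Lambda=\ln(1+\sqrt2)$. The first integral is
\[
\bar H(1)=1+\frac14\Big[\frac{t\cosh t}{\sinh^2t}-\frac1{\sinh t}\Big]_0^\Lambda+\frac14\int_0^\Lambda\frac{t\,dt}{\sinh t}
=\frac34+\frac\Lambda{2\sqrt2}+\frac12\chi_2(\sqrt2-1).
\]
In the second, $2rI\,dr=d(t\tanh t)$, and two more integrations by parts give
\[
\sqrt2\int_0^12rI\artanh r\,dr=\int_0^\Lambda\artanh\frac{\cosh t}{\cosh\Lambda}\,dt-\frac\Lambda2\ln2
=\frac12\int_0^{2\Lambda}\ln\coth\frac t2\,dt-\frac\Lambda2\ln2 .
\]
The substitution $y=\tanh(t/2)$ turns the right side into $\int_0^{1/\sqrt2}y^{-1}\artanh y\,dy=\chi_2(1/\sqrt2)$. This establishes Eq.~(\ref{c}).

As $\alpha\to0$, a straight bore transmits every molecule, and we may pass to the limit in $G_1$ by dominated convergence. Outside the bore, $\phi$ tends to its thin-membrane value. Inside, $\Pi\to(1+\varsigma)/2$ with $\varsigma=\mathrm{sign}\,v_z$, so the bore adds $-\frac14|A|L\langle\varsigma,\cL\varsigma\rangle$ to $G_1$. The quantity $(\sum_is_i\varsigma(v_i))^2$ equals 4 when $|V_z|$ lies between the values of $|v_z-v_{*z}|/2$ before and after the collision, and vanishes otherwise. For hard spheres these two values are independent and uniform on $[0,a]$. The probability is therefore $2u(1-u)$, where $u=|V_z|/a<1$. The Gaussian integral over $a$ leaves
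\[
\langle\varsigma,\cL\varsigma\rangle=12\sqrt\pi\,d^2\int_0^1\frac{u(1-u)}{(1+u^2)^{5/2}}\,du=4\sqrt\pi\,d^2\Big(1-\frac1{\sqrt2}\Big),
\]
which gives Eq.~(\ref{bore}) and completes the proof of {\it iii)}.

These results also fix the onset of the temperature dependence. In Ref.~\cite{Savard} the conductance was fitted to a power law $T^{-\zeta}$, and $\zeta$ was found to rise above $1/2$ as $Kn$ fell below about 10. For a thin membrane at mean pressure $\bar P$, the relative correction in Eq.~(\ref{thin}) is, in ordinary units,
\[
\delta(T)=\frac{\bar P}{k_BT}\,\frac{\gamma}{v_T}\,\frac{\ell}{4\sqrt{2\pi}} .
\]
Since $G_0\propto T^{-1/2}$, the exponent measured at fixed pressure between $T_1$ and $T_2>T_1$ is
\begin{equation}
\zeta=\frac12+\frac{\delta(T_1)-\delta(T_2)}{\ln(T_2/T_1)}+O(Kn^{-q}).
\end{equation}
Temperature enters $\gamma/v_T$ only through $\sigma(2av_T,\vartheta)$, and the weight of $\sigma$ in Eq.~(\ref{gamma}) is positive. If $\sigma$ does not grow with energy, $T\delta(T)$ cannot increase, and $\zeta$ must leave $1/2$ {\it upwards}. For hard spheres flowing into vacuum through a disc, the first-order term gives $\zeta-\frac12=0.0726/Kn$ over a narrow temperature interval. Both $G$ and $\zeta$ therefore move in the direction that was observed. The comparison is qualitative, because the holes of Ref.~\cite{Savard} had $L\simeq R$. That geometry is covered by Eq.~(\ref{main}), but for diffuse walls $G_1$ is an integral over Clausing's solution which we have not evaluated.

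In conclusion, the first step from effusion towards collective flow follows from the nonlinear Boltzmann equation at any pressure ratio. For a thin hole it has a universal sign and a universal dependence on shape. The theorem covers the rarefied side of the crossover only. It says nothing about the viscous plateau, its error constant may depend on the size of the reservoirs in mean free paths, and uniqueness is shown only within the class used for the construction. Extending the proof to $Kn\lesssim1$ with a vacuum downstream remains open. Equations (\ref{thin}) and (\ref{disc}) could be tested without fitted parameters on holes of known shape in atomically thin membranes.

\begin{thebibliography}{99}
\bibitem{Savard} M. Savard, C. Tremblay-Darveau and G. Gervais, Phys. Rev. Lett. {\bf 103}, 104502 (2009); arXiv:0904.3531.
\bibitem{Liepmann} H. W. Liepmann, J. Fluid Mech. {\bf 10}, 65 (1961).
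\bibitem{Narasimha} R. Narasimha, J. Fluid Mech. {\bf 10}, 371 (1961).
\bibitem{Willis} D. R. Willis, J. Fluid Mech. {\bf 21}, 21 (1965).
\bibitem{Rotenberg} A. Rotenberg and H. Weitzner, Phys. Fluids {\bf 12}, 1573 (1969).
\bibitem{Sharipov} F. Sharipov and V. Seleznev, J. Phys. Chem. Ref. Data {\bf 27}, 657 (1998).
\bibitem{Varoutis} S. Varoutis, D. Valougeorgis and F. Sharipov, J. Vac. Sci. Technol. A {\bf 27}, 1377 (2009).
\bibitem{Pantazis} S. Pantazis and D. Valougeorgis, Eur. J. Mech. B {\bf 38}, 114 (2013).
\bibitem{Lee} W. Lee, R. Kohlhaas, M. Pfeiffer, B. Flemisch and M. Schneider, arXiv:2612.28149.
\bibitem{Nagaev} K. E. Nagaev and O. S. Ayvazyan, Phys. Rev. Lett. {\bf 101}, 216807 (2008).
\bibitem{NagaevChannel} K. E. Nagaev and N. Yu. Sergeeva, arXiv:1110.2607.
\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, Commun. Math. Phys. {\bf 323}, 177 (2013).
\bibitem{ChenWang} I-K. Chen and K.-L. Wang, arXiv:2602.21079.
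\bibitem{LiebLoss} E. H. Lieb and M. Loss, {\it Analysis}, 2nd ed. (AMS, 2001), Chap. 3.
\bibitem{Villani} C. Villani, in {\it Handbook of Mathematical Fluid Dynamics}, Vol. 1 (North-Holland, 2002).
\bibitem{Vidav} I. Vidav, J. Math. Anal. Appl. {\bf 30}, 264 (1970).
\bibitem{Guo} Y. Guo, Arch. Ration. Mech. Anal. {\bf 197}, 713 (2010).
\bibitem{DS} N. Dunford and J. T. Schwartz, {\it Linear Operators}, Part I (Interscience, 1958), Sec. VI.7.
\bibitem{Jansen} A. G. M. Jansen, A. P. van Gelder and P. Wyder, J. Phys. C {\bf 13}, 6073 (1980).
\end{thebibliography}

\end{document}
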